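\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\sA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator\trace{trace}
\DeclareMathOperator\Span{span}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}
\title{A determinant for phase retrieval by projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edidin proved that a vector in $\R^M$ is determined up to sign by the norms of its projections onto $N \geq 2M-1$ generic subspaces of prescribed dimensions. We prove this theorem by linear algebra. We write down one determinant whose non-vanishing implies phase retrieval, and check that it is non-zero on one collection of projections.
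\end{abstract}
\maketitle

\section{Introduction}
Phase retrieval asks for the recovery of a vector from measurements in which signs or phases have been lost. Balan, Casazza and Edidin \cite{BCE} studied it for frames, and Cahill, Casazza, Peterson and Woodland \cite{CCPW} for orthogonal projections of any rank. In this paper we give a short, elementary proof of the main theorem of Edidin \cite{Edi} on the second problem.

We first fix notation. Let $M \geq 2$. A collection $\Phi = (P_1, \ldots, P_N)$ of orthogonal projections of $\R^M$ determines the map
$$\sA_\Phi \colon (\R^M \smallsetminus \{0\})/\pm 1 \to \R^N, \qquad x \mapsto \left(\|P_1x\|^2, \ldots, \|P_Nx\|^2\right).$$
In \cite{CCPW}, special collections of $2M-1$ projections were constructed for which $\sA_\Phi$ is injective, and it was asked whether random collections do as well. Edidin's answer is the following.

\begin{Thm}[{\cite[Theorem 1.4]{Edi}}] \label{Thm.generic}
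Fix $N \geq 2M-1$ and integers $k_1, \ldots, k_N$ between $1$ and $M-1$. Then $\sA_\Phi$ is injective for a generic collection $\Phi$ of projections of ranks $k_1, \ldots, k_N$.
\end{Thm}

\begin{Remark}
The word generic has the same meaning as in \cite{Edi}. The exceptional collections lie in a Zariski closed subset of the product of real Grassmannians, and this subset has strictly smaller dimension than the product. In particular it has measure zero.
\end{Remark}

The earlier proofs known to us bound the dimension of the exceptional set by algebraic geometry. The proof in \cite{Edi} studies an incidence variety. It uses the irreducibility of the variety of complex projections, Krull's Hauptidealsatz, the theorem on fiber dimension, and a comparison of real and complex dimension. Wang and Xu \cite[Theorem 4.2]{WX} deduce the result from a general dimension count for what they call admissible varieties. Such counts can also be made over $\R$, using the dimension theory of semi-algebraic sets as in \cite{DG}.

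We use none of these tools. Instead we write down an equation satisfied by all exceptional collections. Let $H_d$ be the space of real homogeneous polynomials of degree $d$ in $x = (x_1, \ldots, x_M)$. For $N = 2M-1$ consider the linear map
$$T_\Phi \colon (H_{M-1})^{2M-1} \to (H_M)^M, \qquad (g_1, \ldots, g_{2M-1}) \mapsto \sum_{i=1}^{2M-1} g_i(x)\, P_ix.$$
Its source and target have the same dimension, since $(2M-1)\binom{2M-2}{M-1} = M\binom{2M-1}{M}$. Let $\Delta(\Phi)$ be the determinant of $T_\Phi$ in monomial bases. It is a polynomial in the entries of the $P_i$.

\begin{Thm} \label{Thm.det}
Let $N = 2M-1$.
\begin{enumerate}
\item[(i)] If $\Delta(\Phi) \neq 0$ then $\sA_\Phi$ is injective.
\item[(ii)] For any $k_1, \ldots, k_N$ between $1$ and $M-1$ there is a collection $\Phi$ with these ranks such that $\Delta(\Phi) \neq 0$.
\end{enumerate}
\end{Thm}

The proof of Theorem \ref{Thm.det} is linear algebra over $\R$. To deduce Theorem \ref{Thm.generic} we need only the fact that a non-zero analytic function has a small zero set.

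\begin{Remark}
The polynomial $\Delta$ is classical. It is the Sylvester-type formula for the resultant of $2M-1$ bilinear forms, also known as the hyperdeterminant of boundary format; see \cite[Chapter 14]{GKZ} and \cite[Section 6]{Ott}. No result of that theory is needed here. The idea of building projections from two orthonormal bases, so that their span contains enough rank one projections, is due to \cite[Section 2]{CCPW}. Our contribution is to observe that $\Delta$ is non-zero on such a collection, so that this one example proves the generic statement. We also shorten the construction: Lemmas \ref{Lem.bases} and \ref{Lem.greedy} replace the arguments with random bases and invertible zero-one matrices in \cite{CCPW}.
\end{Remark}

For completeness we also prove the two other theorems of \cite{Edi}, by standard arguments. One is a characterization of injectivity (Proposition \ref{Prop.span}). The other, found independently by Xu \cite{Xu}, says that the bound $2M-1$ is sometimes sharp. It plays no part in the proof of Theorem \ref{Thm.generic}.

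\begin{Thm}[{\cite[Theorem 1.6]{Edi}}] \label{Thm.sharp}
If $M-1$ is a power of $2$ and $\sA_\Phi$ is injective then $N \geq 2M-1$.
\end{Thm}

\section{Background}
We recall two known facts, with their proofs.

\subsection{Polarization}
The following is \cite[Theorem 1.1]{Edi}. We follow the argument of \cite[Section 2]{WX}; another elementary proof is given in \cite{CT}.

\begin{Prop} \label{Prop.span}
The map $\sA_\Phi$ is injective exactly when $\Span(P_1x, \ldots, P_Nx) = \R^M$ for all $x \neq 0$.
\end{Prop}
\begin{proof}
For $u, w \in \R^M$ we have $\|P_iu\|^2 - \|P_iw\|^2 = \langle P_i(u-w), u+w \rangle$. If the spanning condition holds, and $u \neq w$ have the same image, then this identity forces $u + w = 0$. If the condition fails, choose non-zero $x, y$ with $\langle P_ix, y\rangle = 0$ for all $i$, and scale $y$ so that $y \neq \pm x$. Then $u = y+x$ and $w = y-x$ are non-zero and have the same image, but $u \neq \pm w$.
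\end{proof}

\subsection{Zero sets in a product of Grassmannians}
We identify the Grassmannian of $k$-planes in $\R^M$ with the real algebraic set $\cP_k$ of matrices satisfying $P^2 = P = P^t$ and $\trace P = k$. It is a single orbit of $SO(M)$, hence a connected real analytic manifold. The next lemma is standard; see for example \cite{Mit}.

\begin{Lemma} \label{Lem.zeros}
If a polynomial $f$ is not identically zero on $X = \cP_{k_1} \times \cdots \times \cP_{k_N}$, then its zero set in $X$ has dimension less than $\dim X$ and has measure zero.
\end{Lemma}
\begin{proof}
Cover $X$ by finitely many analytic charts. Since $X$ is connected, $f$ vanishes to finite order at each of its zeros. So each zero lies, in some chart, in one of the countably many smooth hypersurfaces $\{\partial^\alpha f = 0,\ \nabla \partial^\alpha f \neq 0\}$.
\end{proof}

\section{Proof of Theorems \ref{Thm.generic} and \ref{Thm.det}}
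\subsection{A collection of projections with prescribed ranks}

\begin{Lemma} \label{Lem.bases}
There are vectors $v_0, \ldots, v_{2M-1} \in \R^M$, any $M$ of which span, such that those of even index form an orthonormal basis and so do those of odd index.
\end{Lemma}
\begin{proof}
Let $V$ be the space of real polynomials in one variable of degree less than $M$. For $p, q \in V$ the $(2M-1)$-st finite difference of $pq$ is zero, so
$$\sum_{j \text{ even}} \binom{2M-1}{j} p(j)q(j) = \sum_{j \text{ odd}} \binom{2M-1}{j} p(j)q(j),$$
where $0 \leq j \leq 2M-1$. The common value is an inner product, with which we identify $V$ isometrically with $\R^M$. Define $v_j$ by $\langle v_j, p \rangle = \binom{2M-1}{j}^{1/2} p(j)$. The $M$ vectors of either parity satisfy $\sum v_jv_j^t = I$, so they are orthonormal. Any $M$ of the $v_j$ span, because a non-zero $p \in V$ has fewer than $M$ roots.
\end{proof}

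Put $Q_j = v_jv_j^t$ and $W = \Span(Q_0, \ldots, Q_{2M-1})$. The even $Q_j$ and the odd $Q_j$ both sum to $I$, so $\dim W \leq 2M-1$.

\begin{Lemma} \label{Lem.greedy}
For any $k_1, \ldots, k_{2M-1}$ between $1$ and $M-1$ there are orthogonal projections $P_1, \ldots, P_{2M-1}$ of these ranks which span $W$.
\end{Lemma}
\begin{proof}
We claim that for $1 \leq k \leq M-1$ the projections of rank $k$ in $W$ span $W$. If $S$ is a set of $k$ indices of one parity then $Q_S = \sum_{b \in S} Q_b$ is such a projection. For indices $a \neq b$ of that parity, $Q_a - Q_b$ is a difference of two such projections, since there are $M - 2 \geq k-1$ other indices to adjoin. The claim now follows from $kQ_a = Q_S + \sum_{b \in S} (Q_a - Q_b)$.

Choose projections $P_i \in W$ of rank $k_i$ one at a time. By the claim we can take each outside the span of its predecessors until that span is $W$. This happens after at most $2M-1$ steps.
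\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{Thm.det}]
(i) Let $a, w \in \R^M$ with $a \neq 0$. Since $T_\Phi$ is onto we can write $\langle a, x\rangle^M w = \sum_i g_i(x) P_ix$. Setting $x = a$ shows that $w$ is in the span of the $P_ia$. Now apply Proposition \ref{Prop.span}.

(ii) Take $\Phi$ as in Lemma \ref{Lem.greedy}. We show that $T_\Phi$ is onto. For $S \subset \{0, \ldots, 2M-1\}$ put
$$\ell_S(x) = \prod_{j \in S} \langle v_j, x \rangle.$$
Suppose that $|S| = M$ and $j \in S$. Since $Q_j$ is a linear combination of the $P_i$, the image of $T_\Phi$ contains
$$\ell_{S \smallsetminus \{j\}}(x)\, Q_jx = \ell_S(x)\, v_j.$$
The $v_j$ with $j \in S$ span $\R^M$, so the image contains $\ell_S(x)\,w$ for every $w \in \R^M$.

It remains to see that the $\ell_S$ with $|S| = d$ span $H_d$ for each $d \leq M$, a fact familiar from Chung--Yao interpolation \cite{CY}. It is clear for $d = 0$. If $|S| = d < M$ then the $v_j$ with $j \notin S$ span $\R^M$. Hence each $x_r\ell_S$ is a linear combination of the $\ell_{S \cup \{j\}}$ with $j \notin S$, and the assertion for $d$ implies the assertion for $d+1$.
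\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.generic}]
By Theorem \ref{Thm.det}, the polynomial $\Delta(P_1, \ldots, P_{2M-1})$ is not identically zero on $\cP_{k_1} \times \cdots \times \cP_{k_N}$. Off its zero set, the first $2M-1$ coordinates of $\sA_\Phi$ already form an injective map. The zero set is Zariski closed, and it has smaller dimension by Lemma \ref{Lem.zeros}.
\end{proof}

\subsection{An example}
Let $M = 2$ and let $P_1, P_2, P_3$ project onto the lines at angles $\theta_1, \theta_2, \theta_3$. Write $a, b, c$ for the row vectors $(\cos^2\theta_i)$, $(\cos\theta_i\sin\theta_i)$, $(\sin^2\theta_i)$. The $6 \times 6$ matrix of $T_\Phi$ has rows $(a,0)$, $(b,a)$, $(0,b)$, $(b,0)$, $(c,b)$, $(0,c)$, so
$$\Delta(\Phi) = \pm\det(a,b,c)^2 = \pm\prod_{i<j} \sin^2(\theta_i - \theta_j).$$
Thus $\Delta(\Phi) \neq 0$ exactly when the three lines are distinct.

\begin{Remark}
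In general the converse of Theorem \ref{Thm.det}(i) fails. Xu \cite{Xu} found six projections of $\R^4$ which allow phase retrieval. Repeating one of them gives seven for which $T_\Phi$ has a kernel.
\end{Remark}

\section{The case of fewer measurements}
Here we prove Theorem \ref{Thm.sharp}. As in \cite{Edi}, the obstruction is the parity of $\frac12\binom{2M-2}{M-1}$. We count real solutions modulo $2$, using the following standard consequence of transversality (cf.\ \cite[Chapter 2]{GP}).

\begin{Thm*}[Invariance of the number of zeros modulo $2$]
Let $E$ be a vector bundle of rank $d$ on a $d$-manifold $Y$ without boundary. Let $F_s$, $0 \leq s \leq 1$, be a smooth family of sections whose zero set in $Y \times [0,1]$ is compact. If $F_0$ and $F_1$ are transverse to the zero section, then their numbers of zeros have the same parity.
\end{Thm*}

\begin{proof}[Proof of Theorem \ref{Thm.sharp}]
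Let $n = M-1 = 2^k$ and suppose that $\sA_\Phi$ is injective with $N \leq 2n$. After repeating projections we have $N = 2n$. For unit vectors $x, y$ put
$$F_s(x,y) = \bigl((1-s)\langle P_ix, y \rangle + s \langle v_i, x\rangle \langle v_i, y \rangle\bigr)_{i=1}^{2n}.$$
By Proposition \ref{Prop.span}, $F_0$ has no zeros. For $s > 0$ the coordinates of $F_s(x,x)$ have positive sum, because $v_1, \ldots, v_{2n}$ span. So no $F_s$ has a zero with $y = \pm x$. Since $F_s$ is symmetric and odd in each variable, it defines a section of a rank $2n$ bundle on the $2n$-manifold $Y$ of unordered pairs of distinct lines in $\R^M$. The zero set in $Y \times [0,1]$ is compact, being the image of the zero set in $S^n \times S^n \times [0,1]$.

A non-zero vector is orthogonal to at most $n$ of the $v_i$. Hence the zeros of $F_1$ in $Y$ correspond to the unordered partitions of $\{1, \ldots, 2n\}$ into $n$-element sets $J, J'$, with $x \perp v_i$ exactly for $i \in J$ and $y \perp v_i$ exactly for $i \in J'$. If a tangent vector $(\xi, \eta)$ is in the kernel of $dF_1$ at such a zero, then $\xi \perp v_i$ for $i \in J$ and $\eta \perp v_i$ for $i \in J'$. Thus $\xi$ is a multiple of $x$ and $\eta$ is a multiple of $y$. Being tangent to the sphere, both vanish.

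So $F_1$ has $\frac12\binom{2n}{n} = \binom{2n-1}{n}$ zeros, all transverse. This number is odd, since
$$(1+t)^{2n-1} \equiv \prod_{j=0}^{k} \bigl(1+t^{2^j}\bigr) = 1 + t + \cdots + t^{2n-1} \pmod 2.$$
This contradicts the fact that $F_0$ has no zeros.
\end{proof}

\begin{Remark}
Parity counts of this kind are well known in the study of hyperplane equipartitions \cite{Ram}, and Frick \cite{Fri} derives the bound from an equipartition theorem. Wang and Xu \cite{WX} derive it from non-embedding theorems for projective spaces.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BCE} R.~Balan, P.~Casazza and D.~Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. \textbf{20} (2006), 345--356.

\bibitem{CCPW} J.~Cahill, P.~G. Casazza, J.~Peterson and L.~Woodland, \emph{Phase retrieval by projections}, arXiv:1305.6226.

\bibitem{CT} P.~G. Casazza and J.~C. Tremain, \emph{An elementary proof of a fundamental result in phase retrieval}, arXiv:2010.07058.

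\bibitem{CY} K.~C. Chung and T.~H. Yao, \emph{On lattices admitting unique Lagrange interpolations}, SIAM J. Numer. Anal. \textbf{14} (1977), 735--743.

\bibitem{DG} N.~Dym and S.~J. Gortler, \emph{Low dimensional invariant embeddings for universal geometric learning}, arXiv:2205.02956.

\bibitem{Edi} D.~Edidin, \emph{Projections and phase retrieval}, Appl. Comput. Harmon. Anal. \textbf{42} (2017), 350--359. Theorem numbers refer to arXiv:1506.00674.

\bibitem{Fri} F.~Frick, \emph{Counterexamples to the Ramos conjecture for two hyperplanes}, arXiv:2609.26723.

\bibitem{GKZ} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{GP} V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, Englewood Cliffs, 1974.

\bibitem{Mit} B.~Mityagin, \emph{The zero set of a real analytic function}, arXiv:1512.07276.

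\bibitem{Ott} G.~Ottaviani, \emph{Introduction to the hyperdeterminant and to the rank of multidimensional matrices}, arXiv:1301.0472.

\bibitem{Ram} E.~A. Ramos, \emph{Equipartition of mass distributions by hyperplanes}, Discrete Comput. Geom. \textbf{15} (1996), 147--167.

\bibitem{WX} Y.~Wang and Z.~Xu, \emph{Generalized phase retrieval: measurement number, matrix recovery and beyond}, Appl. Comput. Harmon. Anal. \textbf{47} (2019), 423--446; arXiv:1605.08034.

\bibitem{Xu} Z.~Xu, \emph{The minimal measurement number for low-rank matrix recovery}, Appl. Comput. Harmon. Anal. \textbf{44} (2018), 497--508.

\end{thebibliography}
\end{document}
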